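\documentclass[aps,pra,notitlepage,twocolumn,10pt,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\nD}{\hat n_{\mathrm D}}
\newcommand{\nB}{\hat n_{\mathrm B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\no}[1]{{:}#1{:}}

\begin{document}

\title{Complete displaced photon-number tests of genuine multipartite entanglement in split light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive analytic bounds on the displaced photon statistics of all biseparable $N$-mode states.
They show that every nonclassical single-mode state, pure or mixed, becomes genuinely multipartite entangled when it is split among $N$ parties, for every $N$ and for arbitrary nonzero transmissions.
If the input has a finite photon-number variance, this entanglement is certified by three collective displacement settings and the total photon count.
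Two such settings are proved to be insufficient in general.
We also construct witnesses of genuine multipartite entanglement whose violation, for any state, is unchanged by constant losses.
As an example, multimode cat states are certified for any strength of Gaussian amplitude noise.
For sources with $M$ modes, the optimal number of settings is $2M+1$.
\end{abstract}

\maketitle

\section{Introduction}
Entanglement shared by many parties is a resource for quantum communication and sensing \cite{Horodecki2009,Guhne2009}.
Its strongest form is genuine multipartite entanglement (GME), which no mixture of states separable in one or another bipartition can reproduce.
A simple optical route to it is to send one nonclassical beam through a multiport splitter.
Multimode cat states and $W$ states arise in this way.
In practice, the beam is mixed, the links are lossy, and each party can measure only its own mode.

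K\"uhn, Vogel, and Sperling \cite{Kuehn2017} introduced entanglement witnesses based on correlations of displaced photon numbers and proved that they withstand any constant loss.
Their test for a partition into $K$ groups uses $K$-fold correlations and at least $K+1$ displacement settings, and its bound is computed numerically.
Each partition is tested separately, so GME is not certified.
Suitable displacements are found by a search that has no guarantee of success.

It is also not clear from earlier criteria which inputs yield GME.
Nonclassicality is necessary for any entanglement behind a splitter \cite{Kim2002,Wang2002}, and it is converted into bipartite entanglement by a beam splitter \cite{Asboth2005}.
Superpositions of coherent states give GME \cite{Vogel2014}; see also Ref.~\cite{Regula2018}.
For Gaussian states, inseparability in all bipartitions was recently shown to imply GME \cite{Yang2026}.
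For general mixed inputs, the strongest result we know is due to Zaw \textit{et al.} \cite{Zaw1,Zaw2}: a balanced $N$-splitter generates GME if the nonclassical depth \cite{Lee1991} of the input exceeds $1-1/N$.
This depth is at most one and is multiplied by the transmission, so the condition tolerates only losses below $1/N$.
Their other criteria need Wigner negativity, which is absent beyond $50\%$ loss.
A local GME test whose number of settings does not grow with $N$ is available for a split single photon \cite{Caspar2022}.

In this work, we lower the required nonclassical depth from $1-1/N$ to zero and give a displaced photon-number test that reaches this limit.
The test has an analytic bound, works at any loss, and uses three settings for every $N$.
We prove that three is optimal among tests of its kind.
Two known ideas enter the construction.
T\'oth, Simon, and Cirac \cite{Toth2003} detected two-mode entanglement by combining total photon-number fluctuations with the occupation of an interferometer output.
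Kiesel and Vogel \cite{Kiesel2012} showed that one suitable displacement reveals any nonclassicality.

The paper proceeds in the following order.
Section \ref{sec:bound} derives the separability bound and shows that it is complete for split light.
Section \ref{sec:impl} treats its measurement, the minimal number of settings, and losses.
Examples follow in Sec.~\ref{sec:appl} and multimode sources in Sec.~\ref{sec:multi}.
Section \ref{sec:concl} contains the conclusions, and the longer proofs are given in the Appendices.

\section{Displaced photon-number witnesses for genuine multipartite entanglement}\label{sec:bound}
We begin by dividing the photons into a bright and a dark part.
We then show that a separable state with few dark photons is nearly classical, which gives the desired criterion.

Consider $N\geq2$ parties with one mode $\hat a_j$ each, and states of the form
\begin{align}\label{eq:sep}
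\hat\sigma=\int dP(\psi)\,|\psi\rangle\langle\psi|,
\qquad |\psi\rangle=\bigotimes_S|\psi_S\rangle .
\end{align}
Here $P$ is a probability distribution, and $S$ runs over the blocks of a partition of the parties that may depend on $\psi$.
The state is biseparable if every partition has at least two blocks.
A state without such a representation has GME.
More generally, the entanglement depth \cite{Sorensen2001} is the smallest $k$ for which blocks of at most $k$ parties suffice.

\subsection{Bright and dark photons}
Fix a unit vector $u\in\mathbb C^N$ with nonzero entries.
It defines the bright mode $\hat A=\sum_ju_j^\ast\hat a_j$, and the $N-1$ orthogonal modes are called dark.
The total, bright, and dark photon numbers are
\begin{align}
\hat n=\sum_j\hat a_j^\dag\hat a_j,\quad \nB=\hat A^\dag\hat A,\quad \nD=\hat n-\nB .
\end{align}
In a collective setting $\alpha\in\mathbb C$, party $j$ counts photons after a displacement by $-u_j\alpha$.
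The sum of all counts is
\begin{align}\label{eq:nalpha}
\begin{aligned}
\hat n(\alpha)&=\sum_j(\hat a_j-u_j\alpha)^\dag(\hat a_j-u_j\alpha)\\
&=(\hat A-\alpha)^\dag(\hat A-\alpha)+\nD .
\end{aligned}
\end{align}

A splitter with amplitudes $u$ places its input state in the bright mode and leaves the dark modes empty.
We call the result a split state.
It has $\langle\nD\rangle=0$, and $\hat n(\alpha)$ is distributed as the displaced photon number of the input.
The input is classical if it is a mixture of coherent states.
By Bochner's theorem, this holds exactly when its normally ordered characteristic function $\Phi_{\mathrm{in}}$ is positive definite.

\subsection{Separability bound from the dark photon number}\label{subsec:bound}
Give each block the weight $t_S=\sum_{j\in S}|u_j|^2$.
For $\tau>0$, let $\mathcal S_\tau$ be the set of states \eqref{eq:sep} in which all blocks obey $t_S\leq1-\tau$.
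The biseparable states form $\mathcal S_\tau$ with
\begin{align}\label{eq:tau}
\tau=\min_j|u_j|^2 .
\end{align}
For a balanced splitter, $|u_j|^2=1/N$, the states of depth at most $k$ form $\mathcal S_{1-k/N}$.

Take one product state $|\psi\rangle$ of this kind with finite $\langle\nD\rangle$.
Its energy is finite as well.
Indeed, for $j$ and $k$ in different blocks, $u_k\hat a_j-u_j\hat a_k$ is proportional to a dark mode.
Its quadratures are sums of two independent variables, and both have finite second moments if the sum does.
We can therefore define
\begin{align}
\beta_j=\langle\hat a_j\rangle,\qquad
\Gamma_{jk}=\langle(\hat a_k-\beta_k)^\dag(\hat a_j-\beta_j)\rangle .
\end{align}
The matrix $\Gamma$ is positive semidefinite, and it is block diagonal because the state factorizes.
Hence $u^\dag\Gamma u\leq\sum_St_S\tr\Gamma_S\leq(1-\tau)\tr\Gamma$, and
\begin{align}\label{eq:dark}
\langle\nD\rangle=\tr[(1-uu^\dag)(\Gamma+\beta\beta^\dag)]\geq\tau\tr\Gamma .
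\end{align}
Now $\tr\Gamma$ is the mean of a total displaced photon number whose only zero eigenvector is the $N$-mode coherent state $|\beta\rangle$.
All other eigenvalues are at least one, so
\begin{align}\label{eq:overlap}
1-|\langle\beta|\psi\rangle|^2\leq\tr\Gamma\leq\langle\nD\rangle/\tau .
\end{align}

Next, choose a setting $\alpha_0$ and a function $F$ of the total count with $0\leq F\leq1$.
For a coherent state, $\hat n(\alpha_0)$ is Poisson distributed.
The mean of $\hat F=F(\hat n(\alpha_0))$ is then at least
\begin{align}
g_F=\inf_{s\geq0}\,e^{-s}\sum_{k=0}^\infty F(k)\frac{s^k}{k!} .
\end{align}
The means of $\hat F$ for $|\psi\rangle$ and $|\beta\rangle$ differ by at most their trace distance, $(1-|\langle\beta|\psi\rangle|^2)^{1/2}$.
We insert Eq.~\eqref{eq:overlap} and average over $P$, using the concavity of the square root.
It follows that \emph{every state in $\mathcal S_\tau$ satisfies}
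\begin{align}\label{eq:main}
\langle\hat F\rangle\geq g_F-\sqrt{\langle\nD\rangle/\tau}.
\end{align}

Thus, with $\tau$ from Eq.~\eqref{eq:tau}, GME is certified whenever
\begin{align}\label{eq:crit}
\delta\equiv g_F-\langle\hat F\rangle>0
\quad\text{and}\quad
\langle\nD\rangle<\tau\delta^2 .
\end{align}
The same data bound the entanglement depth.
For balanced $u$, it exceeds every $k<N(1-\langle\nD\rangle/\delta^2)$.
These conclusions require no assumption on how the state was prepared.

\subsection{Split nonclassical light}\label{subsec:complete}
For every nonclassical input there are $\alpha_0$ and $F$ with $\delta>0$.
This is the result of Ref.~\cite{Kiesel2012}, and Appendix \ref{app:A} proves it in the form needed here.
The second condition in Eq.~\eqref{eq:crit} then holds automatically, because a split state has no dark photons.
A classical input, in contrast, gives a mixture of products of coherent states.

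We conclude that \emph{a split state has GME if its input is nonclassical and is fully separable otherwise, and criterion \eqref{eq:crit} detects every entangled case.}
For pure states, this dichotomy goes back to the fact that only coherent states factorize on a beam splitter \cite{Aharonov1966}, and it has a counterpart for symmetric states \cite{Ichikawa2008}.
Inequality \eqref{eq:main} extends it to mixtures and makes it stable against a nonzero dark photon number, which is what a measurement requires.

\section{Implementation, minimal settings, and imperfections}\label{sec:impl}
It remains to obtain $\langle\nD\rangle$ without recombining the beams.
We show that two further settings are enough and that the total of three cannot be reduced.
Afterwards we include losses.
From here on, $\langle\hat n^2\rangle$ is assumed to be finite.

\subsection{Measurement scheme}\label{subsec:scheme}
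Each party displaces its mode with a local oscillator and uses a photon-number-resolving detector \cite{Wallentowitz1996}.
The oscillators share a phase reference, and only the sum of the counts is kept.
A collective displacement leaves $\nD$ unchanged, so we move the origin of phase space to $\alpha_0$ and write $\hat n$ for $\hat n(\alpha_0)$.

Let $\hat x_\phi=(e^{-i\phi}\hat A+e^{i\phi}\hat A^\dag)/2$.
By Eq.~\eqref{eq:nalpha}, the setting $Re^{i\phi}$ with $R>0$ measures
\begin{align}\label{eq:y}
\hat y_\phi=\frac{R^2-\hat n(Re^{i\phi})}{2R}=\hat x_\phi-\frac{\hat n}{2R} .
\end{align}
From the three settings $0$, $R$, and $iR$, with $R>1$, we obtain the mean of
\begin{align}\label{eq:K}
\hat K=\hat n+\frac12-\Big(1-\frac1R\Big)\Big(\hat y_0^2+\hat y_{\pi/2}^2-\frac{\hat n^2}{2R}\Big).
\end{align}
Inserting $\hat x_\phi=\hat y_\phi+\hat n/(2R)$ into $\nB+1/2=\hat x_0^2+\hat x_{\pi/2}^2$ gives the identity
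\begin{align}\label{eq:Kid}
\hat K=\nD+\frac1R\sum_{\phi=0,\pi/2}\Big(\hat y_\phi+\frac{\hat n}2\Big)^2 .
\end{align}
Since $\hat y_\phi+\hat n/2=\hat x_\phi+(1-1/R)\hat n/2$, each square is bounded by $2\hat x_\phi^2+\hat n^2/2$.
Therefore,
\begin{align}\label{eq:Kbound}
0\leq\langle\hat K\rangle-\langle\nD\rangle\leq\langle(\hat n+1)^2\rangle/R .
\end{align}

The left inequality allows us to replace $\nD$ by $\hat K$ in Eq.~\eqref{eq:main}.
With $\sqrt x\leq\delta/2+x/(2\delta)$ for any fixed $\delta>0$, we get a linear witness,
\begin{align}\label{eq:W}
\hat W=\hat F-g_F+\frac\delta2+\frac{\hat K}{2\tau\delta},
\end{align}
whose mean is nonnegative on $\mathcal S_\tau$.
For a split nonclassical state, take $\delta$ from Eq.~\eqref{eq:crit}.
The right inequality in Eq.~\eqref{eq:Kbound} then gives $\langle\hat W\rangle<0$ as soon as
\begin{align}\label{eq:R}
R>\langle(\hat n+1)^2\rangle/(\tau\delta^2).
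\end{align}
Hence, \emph{three collective settings certify the GME of every split nonclassical state with finite photon-number variance, for every $N$.}

A fourth setting removes the need for a large $R$.
For the phases $\phi_k=2\pi k/3$, we have $\sum_k\hat x_{\phi_k}=0$ and $\sum_k\hat x_{\phi_k}^2=\frac32(\nB+\frac12)$.
Equation \eqref{eq:y} then yields
\begin{align}\label{eq:four}
\nD=\hat n+\frac12+\frac{\hat n^2}{2R^2}-\frac23\sum_{k=0}^2\hat y_{\phi_k}^2
\end{align}
for every $R>0$.
For a split state, the four count distributions do not depend on $N$.
If their fourth moments are finite, $O(N^2)$ runs bring the standard error of $\langle\nD\rangle$ below the threshold $\delta^2/N$ of a balanced splitter.
For a depth above $N/2$, the number of runs does not grow with $N$.

\subsection{Minimal number of settings}\label{subsec:min}
Two collective settings lie on a line in the phase space of the bright mode.
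For a coherent state, the total counts reveal only the position along this line and the distance from it.
They cannot tell a bright fluctuation perpendicular to the line from a dark one.
Appendix \ref{app:B} uses this freedom to construct a nonclassical input $\hat\rho_\ast$, with finite moments of all orders, that has the following property.
\emph{For any collinear set of collective settings, a fully separable state reproduces all total-count distributions of the split state of $\hat\rho_\ast$.}

No evaluation of such data can reveal any entanglement, although the state has GME.
Three is therefore the smallest number of collective settings with which total photon counting detects all split nonclassical states.

\subsection{Loss robustness}\label{subsec:loss}
Let the path to party $j$, including its detector, have a constant transmission $0<\eta_j\leq1$.
Loss replaces $\xi_j$ by $\sqrt{\eta_j}\,\xi_j$ in the normally ordered characteristic function.
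For a split state, this function is $\Phi_{\mathrm{in}}(u^\dag\xi)$, and it becomes
\begin{align}\label{eq:loss}
\Phi_{\mathrm{in}}(\sqrt{\bar\eta}\,u'^\dag\xi),\quad
\bar\eta=\sum_j\eta_j|u_j|^2,\quad
u_j'=u_j\sqrt{\frac{\eta_j}{\bar\eta}} .
\end{align}
This is again a split state, with amplitudes $u'$ and an attenuated input.
Rescaling the argument does not affect positive definiteness, so the attenuated input is nonclassical if the original one is.
Consequently, \emph{the GME of a split state survives all constant losses, and three settings still certify it.}

\subsection{Loss-invariant witnesses}\label{subsec:inv}
The witnesses of Ref.~\cite{Kuehn2017} have a stronger property: any state that they detect, split or not, remains detectable after loss.
This rests on the scaling of normally ordered moments; see also Refs.~\cite{Marek2008,Miranowicz2009}.
We now obtain GME criteria with the same property.

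Choose $R>0$ and a real polynomial of degree at most $q\geq2$ that is nonnegative for $s\geq0$, written as
\begin{align}\label{eq:f}
f(s)=\sum_{k=0}^q\binom qk f_kR^{2(q-k)}s^k .
\end{align}
Let $\Delta=\max_kf_k-\min_kf_k$ and $p=q+1$.
We use the central setting and the ring $\alpha_k=Re^{2\pi ik/(p+1)}$, $k=1,\dots,p+1$, which makes $q+3$ settings in total.
Moments up to order $p$ are assumed to be finite.
With $c_j=\binom p{2j}\binom{2j}jR^{2j}$, define
\begin{align}\label{eq:Z}
\begin{aligned}
p(p-1)R^2\hat Z={}&\sum_{0\leq j\leq p/2}c_j\,\no{\hat n^j(R^2+\hat n)^{p-2j}}\\
&-\frac1{p+1}\sum_{k=1}^{p+1}\no{\hat n(\alpha_k)^p},
\end{aligned}
\end{align}
where the colons denote normal ordering.
Its mean is a combination of factorial moments of total counts.

To interpret $\hat Z$, expand $\hat n(Re^{i\phi})=R^2+\hat n-2R\hat x_\phi$ under normal ordering.
The ring average removes all phase harmonics of order $1$ to $p$.
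The second line of Eq.~\eqref{eq:Z} thus subtracts the first sum with $\hat n^j$ replaced by $\nB^j$.
The difference is a normally ordered polynomial in $\nB$ and $\nD$ with nonnegative coefficients, and each term contains a factor $\nD$.
Hence $\langle\hat Z\rangle=0$ for split states.
Keeping only $j=1$, we find for all states
\begin{align}\label{eq:Zbound}
\hat Z\geq\no{\nD(R^2+\hat n)^{q-1}} .
\end{align}

Appendix \ref{app:C} shows that \emph{every biseparable state satisfies}
\begin{align}\label{eq:poly}
\langle\no{f(\hat n)}\rangle\geq-2^{q/2}q\Delta
\sqrt{\frac{\langle\no{(R^2+\hat n)^q}\rangle\langle\hat Z\rangle}{\tau}},
\end{align}
with $\tau$ from Eq.~\eqref{eq:tau}.
\emph{The inequality stays valid when each $\hat a_j$ is replaced by $\hat a_j/\sqrt{\eta_j}$ under normal ordering.}
The rescaled terms are polynomials in the local counts, measured with displacements multiplied by $\sqrt{\eta_j}$.
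The rescaling exactly cancels the action of the losses on normally ordered moments.
Any violation of Eq.~\eqref{eq:poly} therefore reappears with the same value after arbitrary constant losses, and it certifies GME of the attenuated state.

This family is also complete under a mild condition.
If a nonclassical input obeys $\langle\lambda^{\hat n}\rangle<\infty$ for some $\lambda>1$, its split state violates Eq.~\eqref{eq:poly} for suitable $\alpha_0$ and $f$; see Appendix \ref{app:C}.
The order $q$, and with it the number of settings, depends on the input but not on $N$ or on the losses.

\section{Application}\label{sec:appl}
We illustrate the criteria with three examples, all for a balanced splitter and arbitrary $N$.
No numerical optimization is needed.

\subsection{Noisy superpositions of coherent states}
The cat states
\begin{align}\label{eq:cat}
|\psi_\gamma^\pm\rangle\propto|\gamma\rangle^{\otimes N}\pm|-\gamma\rangle^{\otimes N}
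\end{align}
are split states.
Reference \cite{Kuehn2017} considered $|\psi_\gamma^+\rangle$ with $N=4$ and Gaussian noise of width $\sigma$ around $\gamma=0.4$.
Depending on the partition, inseparability was verified for $\sigma$ below values between $0.061$ and $0.103$.

Every mixture of the states $|\psi_\gamma^+\rangle$ is a split state with an even total photon number.
We take $\alpha_0=0$ and $F(0)=1/2$, with $F(k)=1$ for odd $k$ and $F(k)=0$ for even $k\geq2$.
The Poisson average is $(1+e^{-s}-e^{-2s})/2$, so that $g_F=1/2$ and
\begin{align}
\delta=\frac{1-p_0}2,\qquad p_0=\overline{1/\cosh(N|\gamma|^2)},
\end{align}
where the bar is the average over the noise.
Since $p_0<1$, GME is certified for every $\sigma$ and every $N$.
By Sec.~\ref{subsec:loss}, it also survives all losses.

\subsection{Sub-Poissonian light}
The lowest order of Eq.~\eqref{eq:poly} uses five settings and moments up to the third.
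Take $f(s)=(s-R^2)^2$, for which $\Delta=2$, and choose $R^2=\langle\hat n\rangle$.
In terms of the Mandel parameter $Q$ of the total count at $\alpha_0$, we have $\langle\no{f(\hat n)}\rangle=R^2Q$ and $\langle\no{(R^2+\hat n)^2}\rangle=4R^4+R^2Q$.
A sufficient condition for GME is therefore
\begin{align}\label{eq:Q}
Q<0\quad\text{and}\quad\langle\hat Z\rangle<\frac{Q^2}{256N}.
\end{align}
It detects every split input that is sub-Poissonian after some displacement.

The states \eqref{eq:cat} are of this kind for all $\gamma\neq0$.
Let $\gamma$ be real, $\mu=N\gamma^2$, and $\theta=\tanh\mu$ or $\coth\mu$ for the upper or lower sign.
The input has $\langle\hat A^2\rangle=\mu$, $\langle\nB\rangle=\mu\theta$, $\langle\no{\nB^2}\rangle=\mu^2$, and vanishing odd moments.
For $\alpha_0=ib$ with real $b$, this gives
\begin{align}
R^2Q=\mu(1-\theta)\left[\mu(1+\theta)-2b^2\right].
\end{align}
It is negative for $b^2\geq\mu$ in the even case and for $b=0$ in the odd case.
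For large $\mu$, however, it is exponentially small.

\subsection{Imperfect interference}
Suppose that local phase noise multiplies all coherences $\langle\hat a_j^\dag\hat a_k\rangle$, $j\neq k$, of a split state by a visibility $v$.
The total count at $\alpha_0=0$ is unaffected, while $\langle\nD\rangle=(1-v)(1-1/N)\langle\hat n\rangle$.
Criterion \eqref{eq:crit} becomes
\begin{align}
1-v<\frac{\delta^2}{(N-1)\langle\hat n\rangle}.
\end{align}

For a single photon, choose $F(1)=0$ and $F(k)=1$ otherwise.
Then $\delta=1-1/e$, and GME is certified for $1-v<0.39/(N-1)$.
On the other hand, spreading the photon evenly over $N-1$ randomly chosen parties gives the same state with $1-v=1/(N-1)$, and this state is biseparable.
The general bound is thus within a factor of $2.6$ of the best possible one in this example.
In particular, the $1/N$ scaling of the threshold in Eq.~\eqref{eq:crit} cannot be improved.

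\section{Multimode sources}\label{sec:multi}
Finally, we let an $M$-mode state enter a passive network whose other inputs are empty.
The $L>M$ output modes are shared among $N$ parties.
The vector $u$ is replaced by an $L\times M$ isometry $U$, the bright modes are $U^\dag\hat a$, and a collective setting is a displacement by $U\alpha$ with $\alpha\in\mathbb C^M$.

Let $P_S$ project onto the modes held by block $S$, and put $t_S=\|U^\dag P_SU\|=\|P_SUU^\dag P_S\|$.
For block-diagonal $\Gamma$, we have $\tr(UU^\dag\Gamma)\leq\sum_St_S\tr\Gamma_S$.
Equations \eqref{eq:dark} to \eqref{eq:crit} therefore hold with $U$ in place of $u$.
To bound $\nD$, we use $\alpha_0$ and the $2M$ settings shifted from it by $R$ along the real and imaginary axes of each bright mode.
They measure operators $\hat y_1,\dots,\hat y_{2M}$ as in Eq.~\eqref{eq:y}, and we set
\begin{align}
\hat K=\hat n+\frac M2-\Big(1-\frac1R\Big)\Big(\sum_{i=1}^{2M}\hat y_i^2-\frac{M\hat n^2}{2R}\Big).
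\end{align}
Identity \eqref{eq:Kid} now contains $2M$ squares, and the error in Eq.~\eqref{eq:Kbound} is at most $M\langle(\hat n+1)^2\rangle/R$.

Let $d\geq2$ be the smallest number of parties that supports a nonzero vector in the range of $U$.
Blocks of fewer than $d$ parties have $t_S<1$, so all states of depth below $d$ lie in one set $\mathcal S_\tau$ with $\tau>0$.
To include losses, collect the transmissions in a diagonal matrix $\eta$ and write $\sqrt\eta\,U=U'C$, where $U'$ is an isometry and $C=(U^\dag\eta U)^{1/2}$ is invertible.
The new input has the characteristic function $\Phi_{\mathrm{in}}(C\zeta)$, so neither its nonclassicality nor $d$ changes.

Together with Appendices \ref{app:A} and \ref{app:B}, this gives the general result.
\emph{At any constant loss, every nonclassical $M$-mode input with finite photon-number variance yields an entanglement depth of at least $d$.
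Total photon counting certifies this with $2M+1$ collective settings, whereas $2M$ settings do not suffice for all inputs.}
The value $d$ is optimal, as a single photon in a mode supported on $d$ parties shows.

For a generic network with one output mode per party, any $M$ rows of $U$ are linearly independent, and $d=N-M+1$.
If each source mode is split among all parties, $U=u\otimes1_M$, then $d=N$.
For instance, a two-mode squeezed vacuum distributed in this way has GME, with or without photon subtraction, and five settings certify it.

\section{Conclusions}\label{sec:concl}
We have extended displaced photon-number tests from fixed partitions to genuine multipartite entanglement and have replaced their numerical bounds by analytic ones.
For light distributed by a splitter, the new tests are necessary and sufficient.
Any amount of nonclassicality gives GME for every number of parties and every constant loss, and three settings detect it.
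For $M$-mode sources, exactly $2M+1$ collective settings are needed.
A second family of GME criteria keeps its violation unchanged under loss for arbitrary states.

The inequalities make no assumption on the source, but their completeness concerns split states.
They do not replace the witnesses of Ref.~\cite{Kuehn2017} for states without an almost empty dark mode, such as a two-mode squeezed vacuum held by two parties.
They also require photon-number resolution and calibrated displacements, and the margin $\delta$ can be small at high loss.
The lower bound on the number of settings is proved for collective displacements and total counts.
Whether two settings could suffice when the individual counts are kept remains open.

\appendix

\section{Nonclassicality from a single displacement}\label{app:A}
We adapt the argument of Ref.~\cite{Kiesel2012} to the total photon number of an $M$-mode input.
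Let $\Omega(\xi)$, $\xi\in\mathbb C^M$, be the autocorrelation of the indicator function of a ball, normalized to $\Omega(0)=1$.
It is continuous, radial, and compactly supported, and its Fourier transform is nonnegative.
With the displacement operator $\hat D(\xi)$ and $w>0$, define
\begin{align}
\hat V_w=\int d^{2M}\xi\;\Omega(\xi/w)\,e^{|\xi|^2/2}\hat D(\xi).
\end{align}
This operator is bounded and Hermitian, and it commutes with all passive unitaries.
These include the global phase shifts and act irreducibly at each total photon number.
By Schur's lemma, $\hat V_w=V_w(\hat n)$ for a bounded real function $V_w$.
Its mean in a coherent state is a value of the Fourier transform of $\Omega(\xi/w)$, so all Poisson averages of $V_w$ are nonnegative.

For the input state,
\begin{align}
\langle V_w(\hat n(\alpha))\rangle=\int d^{2M}\xi\;\Omega(\xi/w)\Phi_{\mathrm{in}}(\xi)\,e^{\xi^\dag\alpha-\alpha^\dag\xi}.
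\end{align}
Suppose that this is nonnegative for all $\alpha$ and $w$.
Then each $\Omega(\xi/w)\Phi_{\mathrm{in}}(\xi)$ is positive definite, and so is the pointwise limit $\Phi_{\mathrm{in}}$ for $w\to\infty$.
The input is classical in that case.
For a nonclassical input, the mean is therefore negative for some $w$ and $\alpha_0$.
The choice $F=1/2+V_w/(2\|\hat V_w\|)$ gives $0\leq F\leq1$ and $g_F\geq1/2>\langle\hat F\rangle$.

\section{Separable model for too few settings}\label{app:B}
We use the notation of Sec.~\ref{sec:multi}, where the single-mode source is the case $M=1$, $L=N$.
Identify $\mathbb C^L$ with $\mathbb R^{2L}$, and let $E$ be the range of $U$.
Let $\mu_E$ and $\mu_L$ be the uniform probability measures on the unit balls of $E$ and $\mathbb R^{2L}$.
The corresponding mixtures of coherent states are $\hat\omega_E$ and $\hat\omega_L$.
Both have a vacuum probability above $1/e$.
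By phase invariance, $\hat\omega_E$ is diagonal in the Fock basis of the input modes and $\hat\omega_L$ in that of the output modes.

Write $\kappa_r$ for the volume of the unit ball of $\mathbb R^r$, and set
\begin{align}
r=2(L-M)+1,\quad c=\frac{r\kappa_r\kappa_{2M}}{\kappa_{2L}},\quad\epsilon=\frac1{ec}.
\end{align}
We will see that $c\geq1$.
Hence
\begin{align}
\hat\rho_\ast=\frac{\hat\omega_E-\epsilon|0\rangle\langle0|}{1-\epsilon}
\end{align}
is a state, of the punctured type studied in Ref.~\cite{Damanet2018}.
We regard it directly as the split state.
Its input is nonclassical, because its $P$ function is a signed measure with a negative atom at the origin.

Any $2M$ collective settings lie in an affine hyperplane $H=\{z\in E:\nu\cdot z=b\}$ of $E$, with a unit vector $\nu\in E$ and $b\geq0$.
Decompose $\beta\in\mathbb R^{2L}$ as $\beta=h+v$.
Here $h\in E$ is orthogonal to $\nu$, and $v$ lies in the $r$-dimensional space $G=\mathbb R\nu\oplus E^\perp$.
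Define
\begin{align}
\Theta(\beta)=h+(b-|v-b\nu|)\,\nu\in E .
\end{align}
For $z=h'+b\nu\in H$, we have
\begin{align}\label{eq:dist}
|\beta-z|^2=|h-h'|^2+|v-b\nu|^2=|\Theta(\beta)-z|^2 .
\end{align}
The coherent states $|\beta\rangle$ and $|\Theta(\beta)\rangle$ thus give the same Poisson distribution of total counts for every setting in $H$.

Let $\mu'$ be the image of $\mu_L$ under $\Theta$.
The triangle inequality gives $|\Theta(\beta)|\leq|\beta|$, so $\mu'$ is supported in the unit ball of $E$.
Use spherical coordinates in $G$ around $b\nu$.
The density of $\mu'$ at $h+(b-\varrho)\nu$ is $1/\kappa_{2L}$ times the area of the part of the sphere $|v-b\nu|=\varrho$ on which $|v|^2\leq1-|h|^2$.
This part belongs to the boundary of a convex subset of the unit ball of $G$.
Since the surface area of convex bodies is monotone under inclusion, its area is at most $r\kappa_r$.
We obtain $\mu'\leq c\,\mu_E$, which also shows $c\geq1$.

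Now consider
\begin{align}
\begin{aligned}
(1-\epsilon)\hat\sigma={}&\int\Big(d\mu_E-\frac{d\mu'}c\Big)\,|\beta\rangle\langle\beta|\\
&+\frac1c\Big(\hat\omega_L-\frac1e|0\rangle\langle0|\Big).
\end{aligned}
\end{align}
The first term is a positive mixture of coherent states, and the second is a positive mixture of products of Fock states.
So $\hat\sigma$ is fully separable, and its trace is one.
The difference $\hat\sigma-\hat\rho_\ast$ is proportional to $\int(d\mu_L-d\mu')|\beta\rangle\langle\beta|$.
By Eq.~\eqref{eq:dist}, it does not contribute to the total-count distribution of any setting in $H$.
Note that $\hat\rho_\ast$ was fixed before the settings were chosen.

\section{Validity and completeness of the loss-invariant witnesses}\label{app:C}
We first prove Eq.~\eqref{eq:poly}, directly in its rescaled form.
Put $\hat z_0=R$ and $\hat z_j=\hat a_j/\sqrt{\eta_j}-u_j\alpha_0$ for $j=1,\dots,N$.
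All normally ordered expressions below are formed from the $\hat z_j$ in place of the $\hat a_j$.
The derivation of Eq.~\eqref{eq:Zbound} is unaffected by this replacement.

Let $|\psi\rangle$ factorize across a bipartition $S:\bar S$, labeled so that $t_S\geq1/2$ and $t_{\bar S}\geq\tau$.
For each product Fock state $|m\rangle$, define a symmetric tensor $T\in(\mathbb C^{N+1})^{\otimes q}$ by
\begin{align}
T_{i_1\dots i_q}=\langle m|\hat z_{i_1}\cdots\hat z_{i_q}|\psi\rangle .
\end{align}
Let $\Pi$ project $\mathbb C^{N+1}$ onto the span of $(1,0)$ and $(0,u)$.
Write $D=\|(1-\Pi)_1T\|$, where the subscript names the tensor factor on which the operator acts.
Let $\mathsf F$ be the diagonal matrix whose entry is $f_k$ when exactly $k$ of the $q$ indices are nonzero.
Completeness of the Fock basis gives
\begin{align}\label{eq:sums}
\begin{aligned}
\textstyle\sum_mT^\dag\mathsf FT&=\langle\no{f(\hat n)}\rangle,\\
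\textstyle\sum_m\|T\|^2&=\langle\no{(R^2+\hat n)^q}\rangle,\\
\textstyle\sum_mD^2&=\langle\no{\nD(R^2+\hat n)^{q-1}}\rangle .
\end{aligned}
\end{align}
For a unit vector $y\in\mathbb C^{N+1}$ with $x=|y_0|^2>0$,
\begin{align}\label{eq:pos}
(y^{\otimes q})^\dag\mathsf F\,y^{\otimes q}=\frac{x^q}{R^{2q}}\,f\Big(R^2\frac{1-x}{x}\Big)\geq0,
\end{align}
and by continuity the left side is nonnegative for $x=0$ as well.

We show that $T$ is close to a multiple of some $y^{\otimes q}$.
Commuting projectors obey $1-\prod_iP_i\leq\sum_i(1-P_i)$.
Since $T$ is symmetric, $T_{\mathrm B}=\Pi^{\otimes q}T$ therefore satisfies
\begin{align}\label{eq:TB}
\|T-T_{\mathrm B}\|^2\leq qD^2 .
\end{align}
Next, define the linear map
\begin{align}
J_S(z_0,z)=\Big(z_0,\ \frac u{t_S}\sum_{j\in S}u_j^\ast z_j\Big).
\end{align}
It has the same range as $\Pi$, and $J_S\Pi=\Pi$ and $\|J_S\|=t_S^{-1/2}$.
The components of $J_S\hat z$ act only on the parties in $S$.
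As both $|\psi\rangle$ and $|m\rangle$ factorize,
\begin{align}
T'=\big(J_S^{\otimes(q-1)}\otimes J_{\bar S}\big)T=X\otimes y
\end{align}
for some tensor $X$ and a unit vector $y$ in the range of $\Pi$.
The same map leaves $T_{\mathrm B}$ fixed, and its squared norm is at most $2^{q-1}/\tau$.
Using $(1-yy^\dag)_qT'=0$ and Eq.~\eqref{eq:TB}, we get
\begin{align}
\|(1-yy^\dag)_qT_{\mathrm B}\|^2\leq\|T_{\mathrm B}-T'\|^2\leq\frac{2^{q-1}qD^2}{\tau}.
\end{align}
Because $T_{\mathrm B}$ is symmetric, this bound holds in each of the $q$ factors.
For the projector $Y=(yy^\dag)^{\otimes q}\leq\Pi^{\otimes q}$, it follows that
\begin{align}
\begin{aligned}
\|(1-Y)T\|^2&=\|T-T_{\mathrm B}\|^2+\|(1-Y)T_{\mathrm B}\|^2\\
&\leq qD^2+\frac{2^{q-1}q^2D^2}\tau\leq\frac{2^qq^2D^2}\tau .
\end{aligned}
\end{align}

For $T\neq0$, the trace distance between the unit vectors $T/\|T\|$ and $y^{\otimes q}$ is $\|(1-Y)T\|/\|T\|$.
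The spectrum of $\mathsf F$ lies in an interval of length $\Delta$, so Eq.~\eqref{eq:pos} implies
\begin{align}
T^\dag\mathsf FT\geq-\Delta\|T\|\,\|(1-Y)T\|\geq-\frac{2^{q/2}q\Delta}{\sqrt\tau}\|T\|D .
\end{align}
We sum over $m$, average over the mixture \eqref{eq:sep}, and apply the Cauchy--Schwarz inequality.
With Eqs.~\eqref{eq:sums} and \eqref{eq:Zbound}, this proves Eq.~\eqref{eq:poly}.

For completeness of the family, let the input be nonclassical with $B=\langle\lambda^{\hat n}\rangle<\infty$, and take $\alpha_0$ and $F$ from Appendix \ref{app:A}.
The expansion of $B$ in factorial moments gives $\langle\hat A^{\dag k}\hat A^k\rangle\leq B\,k!\,(\lambda-1)^{-k}$.
The binomial expansion of $(\hat A-\alpha_0)^k$ and the triangle inequality then yield
\begin{align}
m_k\equiv\langle\no{\hat n(\alpha_0)^k}\rangle\leq B\,k!\,\big[|\alpha_0|+(\lambda-1)^{-1/2}\big]^{2k}.
\end{align}
Suppose that $\langle\no{f(\hat n(\alpha_0))}\rangle\geq0$ for all polynomials $f$ that are nonnegative on $[0,\infty)$.
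By the Stieltjes moment theorem, the $m_k$ are then the moments of a probability measure $\chi$ on $[0,\infty)$.
For small $x\geq0$, the count distribution $p_k$ at $\alpha_0$ obeys
\begin{align}
\sum_kp_k(1+x)^k=\sum_k\frac{m_kx^k}{k!}=\int d\chi(s)\,e^{xs}<\infty .
\end{align}
Both outer expressions are convergent power series in $1+x$.
Comparing their coefficients gives $p_k=\int d\chi(s)\,e^{-s}s^k/k!$, which contradicts $\langle\hat F\rangle<g_F$.
Hence some $f$ makes the left side of Eq.~\eqref{eq:poly} negative, while the right side vanishes for the split state.

\end{document}
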